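\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Universality of the phase transition\\ for parking blocks,\\[2mm] up to quadratic probing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\noindent
\textbf{Abstract.} A hash table has $m$ places, of which $\ell=\eps m$ are empty. An item, or car, sent to place $h$ tries the places $h+r$, for $r$ running through a set $\R$ of offsets, and takes the first empty one. For linear probing, Chassaing and Louchard found a phase transition at $\ell=\Theta(\sqrt m)$, during which the blocks of occupied places follow the standard additive coalescent. We prove that the same transition, with the same limit, occurs for every $\R$ that satisfies a Fourier uniformity condition. This covers the offsets $\lfloor j^p\rfloor$ for all $1\le p<2$, and the threshold $p=2$ is sharp. Cars now jump over empty places, so the formulas of linear probing are lost; we compare the two tables path by path instead. As a consequence, Knuth's analysis extends to the whole range $1\le p<2$: when $m^{-1/2}\ll\eps\ll1$, an insertion costs on average $(c_p+o(1))\,\eps^{-2/p}$ probes, with an explicit $c_p$. We also find the limit laws of the cost of one insertion and of the cost of filling the table.

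\medskip\noindent\textbf{A.M.S. Classification.} 60C05, 60F05, 60J65, 68P10, 68W40, 11L07.
\end{quotation}

\section{Main results}

\subsection{Parking with a set of offsets}

Let $m$ places form a circle $\Z_m$. Let $\R$ be a subset of $\mathbb N=\{0,1,\dots\}$ that contains $0$; it may be deterministic or random. Cars $c_0,c_1,\dots$ arrive one at a time. Car $c_i$ receives a uniform place $h_i$ and a copy $\R_i$ of $\R$, all these being independent. It tries the places $h_i+r$, for $r\in\R_i\cap[0,m)$ in increasing order, and stays for ever at the first empty one. If this whole \emph{lap} fails, it tries independent uniform places until it succeeds. This last convention plays no role in Theorems \ref{univ} and \ref{sand}.

We write $V_n$ for the set of empty places once $n$ cars have parked, and
\[\ell=m-n,\qquad \eps=\ell/m,\qquad \eps_i=1-i/m.\]
The sizes of the \emph{blocks}, or maximal runs of occupied places, form the decreasing sequence $B^{m,\ell}=(B_k^{m,\ell})_{k\ge1}$. The \emph{cost} $T_n$ is the number of tries of $c_n$. Its \emph{displacement} $D_n$ is the offset at which it parks, with $D_n=\infty$ if its lap fails.

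Linear probing is the case $\R=\mathbb N$. A tilde will always refer to linear probing, run with the same $h_i$. \emph{Probing of degree $p$} is the case $\R=\{\lfloor j^p\rfloor:j\ge0\}$, and $p=2$ is quadratic probing.

Linear probing is exactly solvable \cite{Kn,FPV,CL}. So are the rules of Varin \cite{V} and of Marckert and Varin \cite{MV}, under which a car stops at one end of the block where it lands. Bertoin and Miermont \cite{BM} keep the linear rule and let the cars arrive in caravans. In all these models no empty place is ever jumped over.

Much less is known when such jumps are allowed, and the first bounds are recent \cite{KX,Z}. Guo, Pettie and Wan \cite{GPW} prove $\E T_n\le1+2\eps^{-2}$ for every fixed order of offsets. Hu, Kuszmaul, Liang, Walzer, Yu and Zhou \cite{H2} obtain $\eps^{-1-o(1)}$ for quadratic probing. In \cite{H1}, the same authors ask how the degree $p$ affects the cost. They find orders of magnitude for randomized offsets when parked cars may be moved, and leave the offsets $\lfloor j^p\rfloor$ open. We know of no earlier scaling limit, or asymptotic equivalent of the cost, for a degree $1<p<2$.

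\subsection{Phase transition and Brownian motion}

Let $\mathbf e$ be a normalized Brownian excursion. Let $B(\lambda)$ be the decreasing sequence of the lengths of the excursions of $x\mapsto\mathbf e(x)-\lambda x$ above its running minimum on $[0,1]$. The process $(B(e^{-u}))_{u\in\mathbb R}$ is the standard additive coalescent \cite{AP,B}. Throughout, $N$ is a standard Gaussian variable, and $U$ is uniform on $[0,1]$ and independent of $N$.

We use the following results of Chassaing and Louchard \cite[Theorems 1.2, 1.3 and 1.5]{CL}.
\begin{itemize}
\item[(CL1)] If $\ell/\sqrt m\to\lambda>0$, then $\tilde B^{m,\ell}/m\to B(\lambda)$ in law. The convergence holds jointly for finitely many values $\ell=\lceil\lambda\sqrt m\rceil$.
\item[(CL2)] The terms of $B(\lambda)$ add up to $1$, and a size-biased pick among them has the law of $N^2/(\lambda^2+N^2)$.
\end{itemize}

An extension of (CL1) needs some arithmetic assumption: with even offsets and $m$ even, a lap never leaves its parity class. We ask that $\R$ carry a weight close to the constant $1$. Let $\nu:\mathbb N\to[0,\infty)$ vanish outside $\R$; it is random, and square integrable, if $\R$ is random. Put
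\[F_d(r)=(\nu(r)-1)\one_{0\le r<d},\qquad \kappa_d(y)=\E\sum_rF_d(r)F_d(r+y).\]
For $0<\eta<1$, we call $\R$ \emph{$\eta$-uniform} if $\nu$ and $C$ can be chosen so that, for all $d\ge1$,
\begin{equation}\label{unif}
\sum_y\kappa_d(y)^2\le Cd^{3-\eta},\qquad
\Pr\Big(\sum_rF_d(r)<-d/4\Big)\le Cd^{-(1+\eta)/2}.
\end{equation}
We call $\R$ \emph{uniform} if this holds for some $\eta$. The first condition implies
\begin{equation}\label{mean}
\E\Big(\sum_rF_d(r)\Big)^2=\sum_y\kappa_d(y)\le\sqrt{2d}\,\|\kappa_d\|_2=O(d^{2-\eta/2}).
\end{equation}
So for deterministic $\nu$ the second condition is automatic. The first one then reads $\int_0^1|\widehat F_d|^4\le Cd^{3-\eta}$, a power saving in the Gowers $U^2$ norm, as is familiar in additive combinatorics.

\begin{theo}\label{univ}
Let $\R$ be uniform, and let $m\to\infty$.
\begin{itemize}
\item[(i)] If $\ell/\sqrt m\to\infty$, then $B_1^{m,\ell}/m\to0$ in probability. If $\ell/\sqrt m\to0$, then $B_1^{m,\ell}/m\to1$ in probability.
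\item[(ii)] If $\ell/\sqrt m\to\lambda\in(0,\infty)$, then $\frac1m\sum_k|B_k^{m,\ell}-\tilde B_k^{m,\ell}|\to0$ in probability.
\item[(iii)] The process $(B^{m,\lceil\lambda\sqrt m\rceil}/m)_{\lambda>0}$ converges to $(B(\lambda))_{\lambda>0}$ in the sense of finite-dimensional distributions.
\end{itemize}
\end{theo}

\begin{pro}\label{ex}
Let $1\le p<2$.
\begin{itemize}
\item[(i)] The set $\{\lfloor j^p\rfloor:j\ge0\}$ is $\eta$-uniform for every $0<\eta<2/p-1$.
\item[(ii)] So is the set that contains $0$ and, independently, each $r\ge1$ with probability $r^{1/p-1}$ (the smoothed probing of \cite{H1}).
\item[(iii)] The range of an aperiodic random walk started at $0$, with positive integer steps of finite variance, is uniform.
\end{itemize}
\end{pro}

The bound on $p$ cannot be improved.

\begin{theo}\label{sharp}
Assume that $\E|\R\cap[0,m)|=O(\sqrt m)$, as is the case for probing of degree $p\ge2$. If $\ell/\sqrt m\to\lambda>0$, then $B_1^{m,\ell}/m\to0$ in probability.
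\end{theo}

\subsection{The cost of hashing}

In this subsection we consider probing of degree $p\in[1,2)$, and we set $\alpha=1/p$.

\begin{theo}\label{cost}
Assume that $\ell=o(m)$ and $\ell/\sqrt m\to\lambda\in(0,\infty]$. Then
\[\eps^{2/p}\,T_n\longrightarrow\left(\frac{UN^2}{1+N^2/\lambda^2}\right)^{1/p}\]
in law, and the expectations converge. In particular, if $\lambda=\infty$,
\[\E T_n\sim c_p\,\eps^{-2/p},\qquad c_p=\frac{2^{\alpha}\,\Gamma(\alpha+1/2)}{(1+\alpha)\sqrt\pi}.\]
\end{theo}

For $p=1$ this is Knuth's $\frac12\eps^{-2}$. Now let $\mathcal C_n=T_0+\dots+T_{n-1}$, so that $\mathcal C_n/n$ is the average cost of a successful search.

\begin{theo}\label{total}
\begin{itemize}
\item[(i)] If $\sqrt m\ll\ell\ll m$, then $\E\,\mathcal C_n/n\sim c_p\,\eps^{1-2\alpha}/(2\alpha-1)$.
\item[(ii)] If $\ell/\sqrt m\to\lambda\in[0,\infty)$, then
\[\frac{\mathcal C_n}{m^{1/2+\alpha}}\longrightarrow\frac1{1+\alpha}\int_\lambda^\infty\sum_kB_k(u)^{1+\alpha}\,du\]
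in law, and the expectations converge. For the full table,
\[\E\,\mathcal C_m\sim\frac{\Gamma(\alpha-1/2)}{\sqrt2\,(1+\alpha)\,\Gamma(\alpha)}\;m^{1/2+\alpha}.\]
\end{itemize}
\end{theo}

For $p=1$ and $\lambda=0$, the limit is the Airy law of Flajolet, Poblete and Viola \cite{FPV}. Its mean blows up as $p\uparrow2$.

\subsection{Comparison with linear probing}

Theorems \ref{univ}, \ref{cost} and \ref{total} come from one comparison. Regard subsets of $\Z_m$ as periodic subsets of $\Z$, and let
\[f_n(x)=\min\{y\ge x:y\in V_n\}.\]
Let $D=\min(\R\cap[0,m)\cap V_n)$, where $\R$ is independent of all the cars. This is the displacement of a test car sent to place $0$. The pair $(D,\tilde f_n(0))$ has the law of $(D_n,\tilde D_n)$.

The natural units are $\ell$ for time and $\eps^{-2}$ for space. The next theorem says that the two tables agree up to negligible shifts in both.

\begin{theo}\label{sand}
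Let $\R$ be $\eta$-uniform, and set
\[\delta=\eta/168,\qquad t=\lceil\eps^\delta\ell\rceil,\qquad s=\lceil\eps^{-2+\delta}\rceil.\]
For each $\lambda_0\in(0,1]$ there is $\eps_*>0$ such that, if $\ell\ge\lambda_0\sqrt m$ and $\eps\le\eps_*$, the following hold with probability at least $1-\eps^\delta$:
\begin{gather}
\tilde f_{n-t}(x-s)\le f_n(x)\le\tilde f_{n+t}(x+s)\quad\text{for all }|x|\le\eps^{-2}\log(1/\eps),\label{s1}\\
\tilde f_{n-t}(-s)\le D\le\tilde f_{n+t}(s).\label{s2}
\end{gather}
\end{theo}

Here is the idea. A stretch of length $\eps^{-2}$ holds about $1/\eps$ empty places, and a car that crosses it probes $\eps^{-2/p}\gg1/\eps$ places. So it ought to jump over few empty places. The danger is that the empty places, which were shaped by the same offsets, could hide from the probes. A concentration inequality, valid for every set of places, rules this out.

That inequality is proved in Section \ref{conc}, and Theorem \ref{sand} in Section \ref{prof}. Section \ref{blocks} deals with blocks, Section \ref{costs} with costs, and Section \ref{arith} with Proposition \ref{ex}.

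\section{On the empty places in a given set}\label{conc}

Each car carries a \emph{list} of places to try. In this section we only use that the lists are i.i.d., that their law is invariant under rotation, and that each list contains every place. Cars that find the table full are discarded. The first lemma is known \cite{GPW,H2}.

\begin{lem}\label{mono}
Removing one car from the sequence can only enlarge the final set of empty places, and adds at most one place to it.
\end{lem}

\pf Offer the same car two sets of empty places $W\subset W'$, and let $y$ be its choice in $W'$. If $y\in W$, it is also the choice in $W$. If not, $W\subset W'\setminus\{y\}$. In both cases the inclusion persists. The final cardinalities differ by at most $1$. \fin

Guo, Pettie and Wan \cite{GPW} show that a given set $S$ is fully occupied with probability at most $e^{-\eps^2|S|/2}$. We need a bound of this kind for all deviations, in both directions.

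\begin{lem}\label{gauss}
For $0\le n\le m$, for nonempty $S\subset\Z_m$ and for $u>0$,
\[\Pr\Big(\big||V_n\cap S|-\eps|S|\big|\ge u\sqrt{|S|}\Big)\le5e^{-u^2/8}.\]
\end{lem}

\pf Replace the $n$ cars by $2m$ independent slots. Each slot holds a car with probability $q$ and is void otherwise, and the cars park in the order of their slots. Let $X$ be the final number of empty places in $S$. By rotation invariance,
\[\E_qX=\frac{|S|}m\,\E\big(m-\mathrm{Bin}(2m,q)\big)_+.\]
Thus $\E_qX\ge|S|(1-2q)$, and $\E_qX\le|S|(1-2q)+\sqrt{|S|}$ when $q\le1/2$.

Take $q=n/(2m)$. For $|\theta|\le1/4$, let $\psi(\theta)=\log\E_qe^{\theta X}$, and let $Q_\theta$ be the law tilted by $e^{\theta X}$. Then $\psi'(\theta)$ is the mean of $X$ under $Q_\theta$. By Lemma \ref{mono}, changing the content of one slot changes $X$ by at most $1$. Hence, under $Q_\theta$, the law of a slot given the earlier ones has a density $\rho\in[e^{-|\theta|},e^{|\theta|}]$ with respect to its original law.

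We can therefore realize $Q_\theta$ as follows. Attach to each slot an independent list $\omega$ and an independent uniform variable $\upsilon$, and keep the car if and only if $\upsilon\le q\rho(\omega)$. The cars kept include those with $\upsilon\le qe^{-|\theta|}$, and are among those with $\upsilon\le qe^{|\theta|}$. Lemma \ref{mono} gives
\[\E_{qe^{|\theta|}}X\le\psi'(\theta)\le\E_{qe^{-|\theta|}}X.\]
By convexity, for $0<\theta\le1/4$,
\begin{align*}
\psi(\theta)&\le\theta\psi'(\theta)\le\theta\eps|S|+\theta^2|S|+\theta\sqrt{|S|},\\
\psi(-\theta)&\le-\theta\psi'(-\theta)\le-\theta\eps|S|+2\theta^2|S|.
\end{align*}
We may assume $u\le\sqrt{|S|}$. With $\theta=u/(4\sqrt{|S|})$, Chernoff's bound shows that the upper and lower deviations of $X$ have probabilities at most $e^{1/4}e^{-u^2/8}$ and $e^{-u^2/8}$.

Finally, the number of cars is binomial with integer mean $n$, so $n$ is its median \cite{KB}. Since $V_n$ decreases with $n$, going back to exactly $n$ cars costs a factor $2$ in each bound. \fin

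\begin{cor}\label{weight}
Let $w:\Z_m\to\mathbb R$ be nonzero at no more than $k$ places. With probability at least $1-5ke^{-u^2/8}$,
\[\Big|\sum_yw(y)(\one_{V_n}(y)-\eps)\Big|\le u\,\|w\|_2\sqrt{2+2\log k}.\]
\end{cor}

\pf Suppose first that $w\ge0$, with values $w_1\ge w_2\ge\cdots$. Write $w=\sum_j(w_j-w_{j+1})\one_{S_j}$, where $|S_j|=j$, and apply Lemma \ref{gauss} to each $S_j$. The sum is at most
\[u\sum_j(w_j-w_{j+1})\sqrt j\le u\sum_j\frac{w_j}{\sqrt j}\le u\|w\|_2\sqrt{1+\log k}.\]
In general, treat the positive and negative parts of $w$ separately. \fin

We shall apply this to $\kappa_d$ and to translates of $|\kappa_d|$, for $d\le m$. Folding these functions onto $\Z_m$ multiplies their $\ell^2$ norms by at most $\sqrt2$.

\section{Profiles of the two parking schemes}\label{prof}

Throughout this section, $\R$ is $\eta$-uniform, $\ell\ge\lambda_0\sqrt m$, and $\eps$ is small. Constants depend only on $\R$, $\eta$ and $\lambda_0$. We set
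\[\vartheta=\log\frac1\eps,\qquad L=\min(m,\lceil\vartheta^2\eps^{-2}\rceil),\qquad\beta=\frac\eta{24},\qquad M=\eps^{-1+\beta/3}.\]
Thus $\delta=\beta/7$ and $\lambda_0^2\eps^{-2}\le L\le2\vartheta^2\eps^{-2}$. We write $a\lesssim b$ for $a\le C\vartheta^Cb$. An event is \emph{overwhelming} if its complement has probability $O(\eps^A)$ for every $A$. Intervals are intervals of integers.

For any given time $i$ with $\eps_i\ge\eps/2$, and for either scheme, the following event is overwhelming:
\begin{equation}\label{full}
\begin{array}{c}\text{every interval of $L$ places in $[-5L,5L]$}\\ \text{holds at least $\eps L/4>M$ empty places.}\end{array}
\end{equation}
This follows from Lemma \ref{gauss} if $L<m$, and holds surely if $L=m$.

\subsection{The displacement of a given car}

Let $Y_{i,d}=|V_i\cap[h_i,h_i+d)|$. The proof of the next lemma bounds covariances along a probe sequence, an idea used for quadratic probing in \cite{H2}. Here the bound comes from Corollary \ref{weight}, which allows weights of both signs.

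\begin{lem}\label{tail}
For $i\le n$ and $1\le d\le\min(m,\eps^{-5})$,
\begin{align}
\Pr(D_i\ge d)&\le5e^{-\eps_i^2d/32}\,\one_{d<m}+C\vartheta^C\,\frac{d^{-(1+\eta)/2}}{\eps_i},\label{t1}\\
\E[Y_{i,d}\,;D_i\ge d]&\lesssim\eps_i^{1/2}d^{(3-\eta)/4}+\eps_id^{1-\eta/4}.\label{t2}
\end{align}
\end{lem}

\pf Let $\nu$ and $F_d$ be those of car $c_i$; they are independent of $(V_i,h_i)$. Put
\[X=\sum_rF_d(r)\big(\one_{V_i}(h_i+r)-\eps_i\big).\]
By rotation invariance,
\[\E X^2=\E\Big[\one_{V_i}(0)\sum_y\kappa_d(y)(\one_{V_i}(y)-\eps_i)\Big].\]
The inner sum is always at most $\sqrt{2d}\,\|\kappa_d\|_2$ in absolute value. By Corollary \ref{weight} with $u=\vartheta$, it is $\lesssim\|\kappa_d\|_2$ on an overwhelming event. Since $\Pr(0\in V_i)=\eps_i$, we get
\[\E X^2\lesssim\eps_i\,d^{(3-\eta)/2}.\]

If $D_i\ge d$, then $\nu(r)\one_{V_i}(h_i+r)=0$ for all $r<d$, and so
\begin{equation}\label{key}
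Y_{i,d}=-X-\eps_i\sum_rF_d(r).
\end{equation}
Together with (\ref{mean}), this gives (\ref{t2}).

By (\ref{key}), $D_i\ge d$ forces one of three events:
\[Y_{i,d}<\eps_id/2,\qquad \sum_rF_d(r)<-d/4,\qquad |X|\ge\eps_id/4.\]
The first is impossible if $d=m$, and is otherwise bounded by Lemma \ref{gauss}. The second is bounded by (\ref{unif}), and the third by Markov's inequality for $X^2$. This gives (\ref{t1}). \fin

Call $c_i$ \emph{short} if $D_i<L$, and \emph{long} otherwise. By (\ref{t1}),
\begin{equation}\label{long}
\Pr(c_i\text{ is long})\lesssim\eps^{1+\eta}/\eps_i\qquad(i\le n).
\end{equation}

\subsection{Cars jump over few empty places}

Let $\tau$ be a time such that $\eps\le\eps_\tau\le2\eps$. We shall take $\tau=n$ and $\tau=n-t$. For $i\le\tau$, let
\[Z_i=|V_\tau\cap[h_i,h_i+D_i)|\]
if $c_i$ is short, and $Z_i=0$ otherwise. Thus $Z_i$ counts the places jumped over by $c_i$ that are still empty at time $\tau$.

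\begin{lem}\label{jump}
For $i\le\tau$, we have $\E Z_i\lesssim\eps^\beta/\eps_i$.
\end{lem}

\pf Let $V^*$ be the set of places left empty by the cars $c_j$ with $j<\tau$, $j\ne i$. It contains $V_\tau$, it is independent of $c_i$, and its density is at most $3\eps$. Hence
\[\E[Z_i\,;D_i<\lceil\eps^{-1/2}\rceil]=O(\eps^{1/2}).\]
By Lemma \ref{gauss}, it is overwhelming that every interval $I\subset[h_i,h_i+L)$ satisfies
\begin{equation}\label{sqrt}
|V_\tau\cap I|\le3\eps|I|+\vartheta\sqrt{|I|}\lesssim\sqrt{|I|}.
\end{equation}
Since $Z_i\le L$, the complementary event can be ignored.

There are $O(\vartheta)$ integers $d=2^j\lceil\eps^{-1/2}\rceil$ below $L$. For each of them we show that
\begin{equation}\label{dy}
\E[Z_i\,;d\le D_i<2d]\lesssim d^{-\eta/12}/\eps_i.
\end{equation}
As $d^{-\eta/12}\le\eps^\beta$, this will prove the lemma.

If $d\ge\vartheta^2\eps_i^{-2}$, the exponential term of (\ref{t1}) is negligible. By (\ref{sqrt}), the left side of (\ref{dy}) is then $\lesssim\sqrt d\,\Pr(D_i\ge d)\lesssim d^{-\eta/2}/\eps_i$.

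Otherwise $\eps_i\le\vartheta d^{-1/2}$. Let $b=\lceil d^{1-\eta/6}\rceil$, and let $d'$ be the largest multiple of $b$ that does not exceed $D_i$. By (\ref{sqrt}) and the inclusion $V_\tau\subset V_i$,
\[Z_i\le Y_{i,d'}+C\vartheta^C\sqrt b.\]
There are at most $2d^{\eta/6}$ possible positive values of $d'$. By (\ref{t2}), each of them contributes $\lesssim d^{1/2-\eta/4}$ to the expectation. The total is $\lesssim d^{1/2-\eta/12}\le\vartheta\,d^{-\eta/12}/\eps_i$. \fin

\subsection{Counting empty places}

In \cite{CL}, linear probing is studied through its profile, which records the traffic at each place. We compare the profiles of the two schemes.

\begin{pro}\label{count}
Outside an event of probability $\lesssim\eps^{\beta/3}$, every interval $J\subset[-3L,3L]$ satisfies
\[\big||V_\tau\cap J|-|\tilde V_\tau\cap J|\big|\le5M.\]
\end{pro}

\pf Let $H(y)$ be the number of short cars $c_i$, $i<\tau$, such that $y\in[h_i,h_i+D_i)$ modulo $m$. Define $\tilde H$ in the same way for linear probing, counting all the cars. Note that $\tilde H$ vanishes on $\tilde V_\tau$.

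The increment of either profile at $y$ is the number of its cars that start at $y$, minus the number that park at $y$. So $G=H-\tilde H$ satisfies
\begin{equation}\label{rec}
G(y)-G(y-1)=\one_{V_\tau}(y)-\one_{\tilde V_\tau}(y)+\gamma(y),
\end{equation}
where $\gamma(y)$ is the number of long cars parked at $y$, minus the number of long cars that start at $y$.

We have $\sum_{y\in\Z_m}\one_{V_\tau}(y)H(y)=\sum_{i<\tau}Z_i$ and $\sum_{i<\tau}1/\eps_i\le m\vartheta$. By rotation invariance, Lemma \ref{jump} and (\ref{long}) give, for each $y$,
\[\E[\one_{V_\tau}(y)H(y)]\lesssim\eps^\beta,\qquad\E|\gamma(y)|\lesssim\eps^{1+\eta}.\]
By Markov's inequality, outside an event of probability $\lesssim\eps^{\beta/3}$,
\[\sum_{|y|\le5L}\one_{V_\tau}(y)H(y)\le M^2,\qquad\sum_{|y|\le5L}|\gamma(y)|\le M,\]
and (\ref{full}) holds for both schemes at time $\tau$. Call a place of $V_\tau\cap[-5L,5L]$ \emph{bad} if $H>M$ there. There are at most $M$ bad places.

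Let $-3L-1\le x\le3L$. By (\ref{full}), the interval $(x-L,x]$ contains a place of $V_\tau$ that is not bad. Let $z$ be the last one. Then $G(z)\le H(z)\le M$, and all the places of $V_\tau$ in $(z,x]$ are bad. So (\ref{rec}) gives $G(x)\le3M$.

Similarly, let $z'$ be the last place of $\tilde V_\tau$ in $(x-L,x]$. Then $G(z')=H(z')\ge0$, and (\ref{rec}) gives $G(x)\ge-M$. It remains to sum (\ref{rec}) over $J$. \fin

\subsection{Filling the last holes}

By Proposition \ref{count}, a block of the linear scheme contains few empty places of the other scheme. To obtain true blocks, we show that these places are quickly filled. Here $\tau=n-t$.

\begin{lem}\label{clean}
There is an overwhelming event, determined by $V_\tau$, on which the following holds. Let $J=[a,b)\subset[-3L,3L]$ have fewer than $L$ places, and suppose that $|V_\tau\cap J|\le5M$. Then, given the first $\tau$ cars, the probability that $V_n$ meets $[a+s,b)$ is $O(\eps^A)$ for every $A$.
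\end{lem}

\pf Let $d=\lfloor\eps^{-2+\beta/6}\rfloor$. We have $\eps\|\kappa_d\|_1\le\eps\sqrt{2d}\,\|\kappa_d\|_2\le2\|\kappa_d\|_2$. By Corollary \ref{weight}, there is a deterministic $K\lesssim d^{(3-\eta)/2}$ such that the event
\[\sum_{y'\in V_\tau}|\kappa_d(y'-y)|\le K\quad\text{for all }|y|\le3L\]
is overwhelming. We work on this event.

Let $W$ be \emph{any} nonempty subset of $V_\tau\cap J$. For $x\in\Z$, put
\[u(x)=\sum_{y\in W}\nu(y-x)\one_{0\le y-x<d}.\]
In the next two displays, only the offsets of one car are random. By (\ref{mean}), $\sum_x\E u(x)\ge|W|d/2$. Writing $\nu=1+F_d$ on $[0,d)$, we also get
\[\sum_x\E u(x)^2\le2|W|^2d+2\sum_{y,y'\in W}\kappa_d(y'-y)\le2|W|(5Md+K).\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{cover}
\sum_x\Pr(u(x)>0)\ge\sigma|W|,\qquad\text{where }\sigma=\frac{d^2}{8(5Md+K)}.
\end{equation}
Our choices of $d$ and $M$ ensure that $\eps^{-1-\beta/6}\lesssim\sigma\le m$.

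Cut $J$, from the left, into cells $J_1,J_2,\dots$ of $d$ places; the last cell may be shorter. Set
\[j_0=\lceil\vartheta^2\rceil,\qquad\omega_j=\min(1,2^{j-j_0}),\qquad\Phi_i=\sum_j\omega_j|V_i\cap J_j|.\]
For $i\ge\tau$ and $j\ge2$, apply (\ref{cover}) to $W=V_i\cap J_j$. A car sent to $x$ with $u(x)>0$ has a place $y\in W$ on its lap, with $0\le y-x<d$. It therefore parks in $[x,y]\subset J_{j-1}\cup J_j$, and lowers $\Phi$ by at least $\omega_j/2$. A given $x$ is counted for at most two values of $j$. Hence
\[\E[\Phi_i-\Phi_{i+1}\mid c_0,\dots,c_{i-1}]\ge\frac\sigma{4m}\sum_{j\ge2}\omega_j|V_i\cap J_j|\ge\frac\sigma{4m}(\Phi_i-5M\omega_1).\]
After $t$ steps,
\[\E[\Phi_n\mid c_0,\dots,c_{\tau-1}]\le5M\big(e^{-\sigma t/(4m)}+\omega_1\big).\]
This is $O(\eps^A)$ for every $A$, because $\eps^{\delta-\beta/6}\lesssim\sigma t/m$ and $\delta<\beta/6$. If $\Phi_n<1$, all the cells $J_j$ with $j\ge j_0$ are full. They cover $[a+s,b)$, since $j_0d\le s$. \fin

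\subsection{Proof of Theorem \ref{sand}}

It suffices to prove (\ref{s1}) for $|x|\le L$: if $L=m$, the other values follow by periodicity. We assume the conclusion of Proposition \ref{count} at times $n-t$ and $n$. We also assume (\ref{full}) for linear probing at times $n-t$ and $n+t$.

For the lower bound, let $J=[x-s,\tilde f_{n-t}(x-s))$. This interval has fewer than $L$ places and avoids $\tilde V_{n-t}$, so it holds at most $5M$ places of $V_{n-t}$. By Lemma \ref{clean} and a union bound over $x$, we have $f_n(x)\ge\tilde f_{n-t}(x-s)$ for all $|x|\le L$, outside an event of probability $O(\eps^A)$.

For the upper bound, count the cars among $c_n,\dots,c_{n+t-1}$ that are sent to a given interval of $s$ places. This number is binomial, with mean $ts/m\ge\eps^{-1+2\delta}$. As $2\delta<\beta/3$, it is overwhelming that it exceeds $7M$ for all such intervals in $[-3L,3L]$.

Let $y=\tilde f_{n+t}(x+s)$, so that $y\le3L$. Under linear probing $y$ stays empty until time $n+t$. So all those cars that are sent to $(y-s,y]$ park in this interval, on places of $\tilde V_n$. Therefore $|\tilde V_n\cap(y-s,y]|\ge7M$, and
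\begin{equation}\label{many}
|V_n\cap(y-s,y]|\ge2M.
\end{equation}
Since $y-s\ge x$, we get $f_n(x)\le y$.

The lower bound in (\ref{s2}) follows from $D\ge f_n(0)$. For the upper bound, take $x=0$ in (\ref{many}). If $D>y$, the test car either is long or jumps over at least $2M$ empty places. By (\ref{long}), and by Lemma \ref{jump} with $i=\tau=n$, this has probability $\lesssim\eps^\eta+\eps^{2\beta/3}$.

Altogether, the events we have excluded have probability $\lesssim\eps^{\beta/3}$. This is less than $\eps^\delta$ when $\eps$ is small. \fin

\section{Sizes of blocks}\label{blocks}

We shall twice use the following remark.
\begin{itemize}
\item[($*$)] If $X_m\le X'_m$, and both sequences converge in law to the same finite limit, then $X'_m-X_m\to0$ in probability.
\end{itemize}
Indeed, both sequences are tight, and $\E[\arctan X'_m-\arctan X_m]\to0$.

\subsection{Proof of Theorem \ref{univ}}

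Let $\ell/\sqrt m\to\lambda\in(0,\infty)$. Then $t=o(\sqrt m)$ and $s=o(m)$. With probability tending to $1$, (\ref{s1}) holds on a whole period, hence for all $x$. On this event:
\begin{itemize}
\item if $[a,b)$ avoids $\tilde V_{n-t}$, then $[a+s,b)$ avoids $V_n$;
\item if $[a,b)$ avoids $V_n$, then $[a+s,b)$ avoids $\tilde V_{n+t}$.
\end{itemize}
Let $S_k(n)$ be the total size of the $k$ largest blocks at time $n$. It is also the largest total length of $k$ disjoint arcs that avoid $V_n$. Consequently
\[\tilde S_k(n-t)-ks\le S_k(n)\le\tilde S_k(n+t)+ks.\]
We also have $\tilde S_k(n-t)\le\tilde S_k(n)\le\tilde S_k(n+t)$. By (CL1), the two outer terms, divided by $m$, have the same limit law. So ($*$) shows that $(S_k(n)-\tilde S_k(n))/m\to0$ in probability, for each $k$.

Both sequences of blocks have total size at most $m$, while $\sum_kB_k(\lambda)=1$. Their tails are therefore uniformly small, and (ii) follows. Then (iii) follows from (ii) and (CL1).

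By (CL2),
\[\E B_1(\lambda)^2\le\E\frac{N^2}{\lambda^2+N^2}\le\E B_1(\lambda).\]
Thus $B_1(\lambda)$ tends in probability to $0$ as $\lambda\to\infty$, and to $1$ as $\lambda\to0$. The largest block grows with $n$, so (i) follows from (iii). \fin

\subsection{Proof of Theorem \ref{sharp}}

Fix an integer $k$ and a number $\Lambda>\lambda$. Cut the table into $k$ arcs of nearly equal lengths, and let $n_0=m-\lceil\Lambda\sqrt m\rceil$. By Lemma \ref{gauss}, with probability at least $1-5ke^{-\Lambda^2/(64k)}$, each arc holds at least $\Lambda\sqrt m/(4k)$ places of $V_{n_0}$.

For $n_0\le i<n$, given the past, car $c_i$ takes a prescribed empty place with probability at most
\[\frac{\E|\R\cap[0,m)|}m+\frac1{m-i}\le\rho:=\frac C{\sqrt m}.\]
Let $Q_i$ be the number of empty places in one arc at time $i$. Then $(1-\rho)^{n_0-i}Q_i$ is a submartingale. Its martingale part has $O(\sqrt m)$ bounded increments, so it is $o(\sqrt m)$ in probability. Hence, on the previous event, every arc still holds an empty place at time $n$, up to an event of vanishing probability. In that case $B_1^{m,\ell}\le2\lceil m/k\rceil$. Let $\Lambda\to\infty$, and then $k\to\infty$. \fin

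\section{Distribution of the costs}\label{costs}

In this section the offsets are $r_j=\lfloor j^p\rfloor$, with $1\le p<2$ and $\alpha=1/p$. We use Proposition \ref{ex}(i), whose proof is independent of the rest of the paper.

\subsection{Proof of Theorem \ref{cost}}

We first check that, for linear probing,
\begin{equation}\label{lin}
\eps^2\tilde D_n\longrightarrow\frac{UN^2}{1+N^2/\lambda^2}\quad\text{in law.}
\end{equation}
Cut the circle just after each empty place. Given the size $k$ of the piece that contains $h_n$, the displacement is uniform on $\{0,\dots,k-1\}$. For $\lambda<\infty$, (\ref{lin}) now follows from (CL1) and (CL2).

For $\lambda=\infty$, we count as in \cite[Section 2]{CL}. The piece has size $k$ with probability
\[k\binom n{k-1}\frac{k^{k-2}(\ell-1)(m-k)^{n-k}}{m^n}=\frac{\ell-1}{m-k}\,\Pr\big(\mathrm{Bin}(n,k/m)=k-1\big).\]
If $k\sim x\eps^{-2}$ with $x>0$, the local limit theorem shows that this is equivalent to $\eps^2e^{-x/2}/\sqrt{2\pi x}$. We recognize the density of $N^2$, and Scheff\'e's lemma gives (\ref{lin}).

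By (\ref{lin}) at times $n\pm t$, the variables $\eps^2\tilde f_{n-t}(-s)$ and $\eps^2\tilde f_{n+t}(s)$ have the same limit law. They enclose $\eps^2\tilde f_n(0)$ and, by (\ref{s2}), they enclose $\eps^2D$ with probability tending to $1$. So ($*$) gives $\eps^2(D_n-\tilde D_n)\to0$ in probability. When $D_n$ is finite, $T_n=D_n^\alpha+O(1)$. Therefore
\begin{equation}\label{prob}
\eps^{2\alpha}\big(T_n-\tilde D_n^\alpha\big)\to0\quad\text{in probability.}
\end{equation}

It remains to prove uniform integrability. For $\eps^{2\alpha}\tilde D_n^\alpha$, it follows from the bound $\Pr(\tilde D_n\ge d)\le5e^{-\eps^2d/8}$ given by Lemma \ref{gauss}. The tries that $c_n$ makes after its lap have mean at most $1/\eps=o(\eps^{-2\alpha})$.

Let $T'$ be the number of tries made during the lap. Then $\Pr(T'>j)$ equals $\Pr(D_n\ge r_j)$ if $r_j<m$, and is $0$ otherwise. Lemma \ref{gauss} gives
\begin{equation}\label{crude}
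\Pr(T'>j)\le5e^{-\eps^2j/8},
\end{equation}
so the indices $j\ge\vartheta^2\eps^{-2}$ contribute $o(1)$ to $\E T'$.

For smaller $j$ we have $r_j\le\eps^{-5}$, and (\ref{t1}) applies. Take $\eta$ so close to $2\alpha-1$ that $p(1+\eta)/2=1-\xi$ with $0<2\xi<2\alpha-1$. Then, for $A\ge1$,
\[\sum_{j\ge A\eps^{-2\alpha}}\Pr(T'>j)\le5\eps^{-2\alpha}\int_A^\infty e^{-x^p/64}dx+C\vartheta^C\eps^{-1-2\xi}.\]
The last term is $o(\eps^{-2\alpha})$. So $\eps^{2\alpha}T_n$ is uniformly integrable, and (\ref{prob}) holds in $L^1$. Finally, $c_p=\E U^\alpha\,\E|N|^{2\alpha}$. \fin

\subsection{Proof of Theorem \ref{total}}

The estimates above are uniform for small $\eps$ and $\ell\ge\sqrt m$. When $\eps_i$ is bounded away from $0$, (\ref{crude}) gives $\E T_i=O(1)$. Hence
\begin{equation}\label{ub}
\E T_i\le C\eps_i^{-2\alpha}\quad\text{whenever }m-i\ge\sqrt m.
\end{equation}
For (i), sum the equivalent of Theorem \ref{cost} over $i<n$. The cars with $\eps_i$ above a fixed constant contribute only $O(m)$, which is negligible because $2\alpha>1$.

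For (ii), fix $\lambda<\lambda_1<\Lambda$ with $\Lambda\ge1$, and split the cars according to the value of $(m-i)/\sqrt m$.

Those above $\Lambda$ cost $O(\Lambda^{1-2\alpha}m^{1/2+\alpha})$ in mean, by (\ref{ub}). Every car satisfies $\E T_i\le m^\alpha+1+m/(m-i)$. So those below $\lambda_1$ cost at most $(\lambda_1-\lambda+o(1))m^{1/2+\alpha}$ in mean.

For the $O(\sqrt m)$ cars in between, the $L^1$ form of (\ref{prob}) gives $\E|T_i-\tilde D_i^\alpha|=o(m^\alpha)$. This is uniform in $i$, since it holds along every sequence for which $(m-i)/\sqrt m$ converges. We may further replace each $\tilde D_i^\alpha$ by its conditional mean given the earlier cars. The error is a martingale with variance $O(m^{1/2+2\alpha})$, hence negligible. The conditional mean is
\[\frac{m^\alpha}{1+\alpha}\sum_k\big(\tilde B_k^{m,m-i}/m\big)^{1+\alpha}+O(1).\]

The sum over $k$ lies in $[0,1]$ and is monotone in $i$. It is also a continuous function of the sequence $\tilde B^{m,m-i}/m$ for coordinatewise convergence, since the $k$-th term is at most $1/k$. By (CL1) and an approximation by Riemann sums, the cost of these cars, divided by $m^{1/2+\alpha}$, converges in law and in mean value to
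\[\frac1{1+\alpha}\int_{\lambda_1}^\Lambda\sum_kB_k(u)^{1+\alpha}\,du.\]
Such limits for linear probing go back to \cite{CM}; see also \cite{MV}.

Now let $\lambda_1\downarrow\lambda$ and $\Lambda\uparrow\infty$. The limit is integrable, since by (CL2)
\[\int_0^\infty\E\sum_kB_k(u)^{1+\alpha}\,du=\E|N|\int_0^\infty\frac{dv}{(1+v^2)^\alpha}=\frac{\Gamma(\alpha-1/2)}{\sqrt2\,\Gamma(\alpha)}.\]
This also gives the constant for the full table. \fin

\section{Uniform sets of offsets}\label{arith}

We now prove Proposition \ref{ex}.

\subsection{Random offsets}

In case (ii), let $\nu(r)=\one_\R(r)/\Pr(r\in\R)$. Then $\kappa_d$ is supported at $0$, and $\kappa_d(0)\le d^{2-\alpha}$ with $\alpha=1/p$. This and Chebyshev's inequality give (\ref{unif}) for all $\eta\le2\alpha-1$.

In case (iii), let $\mu$ be the mean step, $\nu=\mu\one_\R$, and $a_r=\mu\Pr(r\in\R)-1$. Since the variance is finite, $\sum_r|a_r|<\infty$; this is a classical consequence of Wiener's lemma. For $r\le r'<d$, the renewal property gives
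\[\E F_d(r)F_d(r')=(1+a_r)a_{r'-r}-a_{r'}.\]
Hence $\|\kappa_d\|_1=O(d)$, and (\ref{unif}) holds for every $\eta<1$.

\subsection{The offsets $\lfloor j^p\rfloor$}

For $p=1$, take $\nu=1$. Let $1<p<2$ and $\alpha=1/p$, and write $e(x)=\exp(2\pi ix)$. The number $\zeta>0$ below is arbitrarily small. We need the following result of Robert and Sargos \cite[Theorem 2]{RS}.

\begin{itemize}
\item[(RS)] Let $q\ne0,1$ be real, $Y\ge2$ and $\Delta>0$. The number of integer quadruples in $(Y,2Y]^4$ with $|h_1^q+h_2^q-h_3^q-h_4^q|\le\Delta Y^q$ is $O_{q,\zeta}(Y^{2+\zeta}+\Delta Y^{4+\zeta})$.
\end{itemize}

Choose a smooth $g\ge0$ with compact support in $(0,1)$ and integral $1$, and set
\[\nu(r)=\sum_{j\ge1}pj^{p-1}g(j^p-r).\]
This weight vanishes unless $r=\lfloor j^p\rfloor$ for some $j$. Let $\mu$ be the signed measure $\sum_{j\ge1}pj^{p-1}\delta_{j^p}-du$ on $(0,\infty)$. Then $\nu(r)-1=\int g(u-r)\,\mu(du)$.

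Take a smooth $\varphi$, supported in $[1/2,2]$, with $\sum_{i\ge0}\varphi(u/2^i)=1$ for $u\ge1$. For $P=2^i$, put
\[F^P(r)=\int g(u-r)\varphi(u/P)\,\mu(du).\]
For $1\le r<d$, we have $\nu(r)-1=\sum_{P\le2d}F^P(r)$. By the theorem of M.~Riesz, restricting Fourier coefficients to an interval is bounded on $L^4$, uniformly in the interval. As $4-2\alpha=3-(2\alpha-1)$, it is enough to prove that
\begin{equation}\label{goal}
\int_0^1|\widehat{F^P}(\theta)|^4d\theta=O\big(P^{4-2\alpha+O(\zeta)}\big),
\end{equation}
where $\widehat{F^P}(\theta)=\sum_rF^P(r)e(r\theta)$.

\medskip\noindent\emph{Two Poisson summations.} Let
\[\hat g(\xi)=\int g(x)e(-\xi x)\,dx,\qquad E(\xi)=\int\varphi(u/P)e(\xi u)\,\mu(du).\]
Poisson summation in $r$ gives $\widehat{F^P}(\theta)=\sum_{b\in\Z}\hat g(\theta+b)E(\theta+b)$. By H\"older's inequality, the left side of (\ref{goal}) is $O(\int_{\mathbb R}|\hat g|\,|E|^4)$. Now $E=O(P)$, $|E|$ is even, and $\hat g$ decays faster than any power. So we need only bound $\int_0^{P^\zeta}|E(\xi)|^4d\xi$.

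Put $k=P^\alpha$ and $\xi=ky/P$, and apply Poisson summation in $j$. The zero frequency cancels the Lebesgue part of $\mu$, and we are left with
\[E(\xi)=P\sum_{h\ne0}I(y,h),\qquad I(y,h)=\int\varphi(v)\,e\big(k(yv-hv^\alpha)\big)\,dv.\]

\medskip\noindent\emph{Stationary phase.} If $h\notin[y/4,8y]$, then $|y-\alpha hv^{\alpha-1}|\ge c(y+|h|)$ on $[1/2,2]$. Integration by parts shows that these terms add up to $O(k^{-10})$.

If $h\in[y/4,8y]$, then $y\ge1/8$. Let $q=1/(1-\alpha)$. The phase has a single critical point, $v=(\alpha h/y)^q$, and it is nondegenerate. The stationary phase formula \cite[Chapter VIII]{St}, which is uniform for $h/y\in[1/4,8]$, gives
\[I(y,h)=(ky)^{-1/2}a(h/y)\,e(-c_0ky^{1-q}h^q)+O\big((ky)^{-3/2}\big).\]
Here $c_0=(p-1)\alpha^q$, and $a$ is a fixed smooth function with compact support in $(1/4,8)$.

All the error terms together contribute $O(Pk^{-3/2})$ to $E$. Their contribution to the integral is $O(P^{4+\zeta}k^{-6})$, which is allowed in (\ref{goal}).

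\medskip\noindent\emph{The main term.} Restrict $y$ to a dyadic range $[Y,2Y]$, with $1/8\le Y\le P^{1+\zeta}/k$. By Mellin inversion, $a(z)=\int\check a(x)z^{ix}dx$ with $\check a$ integrable. By Minkowski's inequality, it is then enough to estimate
\[\mathcal J=\int_Y^{2Y}\Big|\sum_hb_h\,e(-c_0ky^{1-q}h^q)\Big|^4dy,\]
where $|b_h|\le1$ and $h$ runs over one of the $O(1)$ dyadic blocks that cover $[Y/4,16Y]$.

The variable $w=c_0ky^{1-q}$ stays in an interval $[0,W]$ with $W\asymp kY^{1-q}$, and $|dy/dw|\asymp Y/W$. Majorize the indicator of $[0,W]$ by a Fej\'er kernel and expand the fourth power. This bounds $\mathcal J$ by $O(Y)$ times the number of quadruples with
\[|h_1^q+h_2^q-h_3^q-h_4^q|\le1/W.\]
By (RS) with $\Delta\asymp1/(kY)$, or trivially if $Y$ is bounded,
\[\mathcal J=O\big(Y^{3+\zeta}(1+Y/k)\big).\]
This range of $y$ therefore contributes to $\int|E|^4d\xi$ at most a constant times
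\[\frac kP\cdot\frac{P^4}{(kY)^2}\cdot Y^{3+\zeta}\Big(1+\frac Yk\Big)=O\Big(\frac{P^{4+O(\zeta)}}{k^2}\Big(1+\frac P{k^2}\Big)\Big).\]
Since $p<2$, we have $k^2\ge P$. There are $O(1+\log P)$ ranges, so (\ref{goal}) follows. \fin

\section{Concluding remarks}

The rule that applies after an unsuccessful lap was used only for Theorem \ref{sharp} and to bound the cost of such laps. By (\ref{crude}), a lap of degree $p$ fails with probability at most $5\exp(-\eps^2m^{1/p}/8)$. Hence the formula $\E T_n\sim c_p\eps^{-2/p}$ holds for any continuation that is invariant under rotation and visits all places in polynomially many tries, provided that $\eps\to0$ and $\eps^2m^{1/p}/\log m\to\infty$. This includes the classical regime in which $m\to\infty$ first.

Theorem \ref{sand} fails for quadratic probing, whatever the continuation. Indeed, a union bound gives $\Pr(D\le a\eps^{-2})\le\sqrt a+\eps$. If (\ref{s2}) held for $\sqrt m\ll\ell\ll m$, this probability would tend to $\Pr(UN^2\le a)$, which is equivalent to $\sqrt{8a/\pi}>\sqrt a$ as $a\to0$.

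So quadratic probing is the first degree outside the universality class of linear probing. There, a car that crosses $\eps^{-2}$ places probes only a bounded number of empty ones on average. We have not proved that a scaling limit exists at $p=2$, and identifying it seems the natural next problem. Another is to treat sets of offsets that are much denser than the squares but biased in residue classes, such as the primes. Our uniformity condition excludes them.

\end{document}
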